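# Classification of integrable boundary conditions for dispersionless Toda systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boundary conditions consistent with symmetries are classified for the dispersionless Toda systems with any number $N$ of fields. A complete list of integrable scalar boundary conditions of arbitrary differential order is obtained. For fewer than $N/2$ conditions without derivatives, one nontrivial symmetry is shown to imply all of them, and this bound is sharp. Systems of any number of such conditions are classified under a density assumption on the symmetries. The answer contains boundary conditions with cyclic symmetry, which do not come from reductions of the equation. Conserved quantities are also discussed.

*Keywords:* hydrodynamic type equations, integrable boundary conditions, symmetries, Toda systems, Riemann invariants.

## 1. Introduction.

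Integrable systems of hydrodynamic type, $u_t=v(u)u_x$, have been studied since the work of Dubrovin and Novikov [1] and Tsarev [2]. Gürses, Habibullin and Zheltukhin [3] applied to them the symmetry test for boundary conditions developed in [4]. They considered the dispersionless Toda systems, with Lax function
$$
L=p^M+u_{M-1}p^{M-1}+\dots+u_0+Qp^{-1},\qquad N=M+1\ge2 .
$$
We write $u=(u_{M-1},\dots,u_0,Q)$. Let $\mathcal H$ be the linear span of the polynomials $\Omega_n=(L^{n/M})_{\ge0}$, $n\ge1$. Each $\Omega\in\mathcal H$ generates a flow
$$
L_\tau=\{\Omega,L\},\qquad \{f,g\}=p(f_pg_x-f_xg_p),\tag{1}
$$
and these flows commute. The equation under study is $L_t=\{\Theta,L\}$, where
$$
\Theta=\Omega_1\quad(\text{system I})\qquad\text{or}\qquad\Theta=-\Omega_M\quad(\text{system II}).
$$
Up to the sign of $t$, this covers all systems and hierarchies treated in [3]. A symmetry $\Omega$ is *nontrivial* if it is not a multiple of $\Theta$.

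The coefficient of $p^{-1}$ in (1) gives $Q_\tau=Q\,\partial_x\Omega(0)$, so the condition $Q=0$ is preserved by every flow. For $Q\neq0$ the matrix $v$ is invertible. Then $x$-derivatives can be replaced by $t$-derivatives, and a symmetry takes the form $u_\tau=\mu(u)u_t$.

**Definition 1** [3]. A boundary condition $f(t,u,u_t,\dots,\partial_t^ku)|_{x=0}=0$ is *consistent* with a symmetry if $f_\tau=0$ follows from $f=0$ and its $t$-derivatives. It is *integrable* if it is consistent with an infinite dimensional subspace of $\mathcal H$.

A system of conditions on $u$ alone is a submanifold $\Sigma$ of the space of fields. In $\{Q\ne0\}$ its consistency means $\mu\,T\Sigma\subset T\Sigma$. All conditions are assumed analytic, and real ones are complexified. We describe them near a generic point of an irreducible component.

For $N=2$, three kinds of integrable conditions were found in [3], where the direct search used one test symmetry and no derivatives. For $N>2$, examples were obtained there from the reductions of [5]. For $N=3$, differential equations for consistent conditions were derived but not solved. It is also known that hydrodynamic type systems restrict to submanifolds on which Riemann invariants are constant; see Strachan [6]. We know of no completeness result for Definition 1.

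The present article gives one. The main result, Theorem 3, lists all integrable scalar conditions, for every $N$ and every order $k$. Theorems 2 and 4 treat systems of conditions.

We rely on two external results. One is Nguyen-Dang's irreducibility theorem for derivatives of Legendre polynomials [7], which extends the work of Deng [8] on Stieltjes' conjecture. The other is the theorem of Bézivin and Methfessel on zeros of recurrent sequences [9, 10]. Several techniques are also borrowed:

- Lemma 1 is a form of the Löwner equations of Gibbons and Tsarev [11].
- Lemma 3 adapts Boillat's argument on multiple characteristics [12].
- Passing to leading homogeneous parts is standard for divisors of harmonic polynomials [13].
- The permutation representations in Lemma 4 follow the approach of Pakovich and Muzychuk to moment problems [14].

Section 2 deals with the two field Toda system. Section 3 establishes properties of the symmetries for general $N$. Conditions without derivatives are studied in Section 4, and the scalar classification is completed in Section 5. Section 6 concerns cyclic boundary conditions, and Section 7 concerns conserved quantities.

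## 2. Integrable boundary conditions for the Toda system.

For any $N$, let $q(\xi)=\xi+O(1)$ solve $L(q)=\xi^M$ near $\xi=\infty$. Then
$$
\sum_{n\ge1}\frac{\Omega_n'(p)}{n}\,\xi^{-n}=\frac1{q(\xi)-p}.\tag{2}
$$
Indeed, integration by parts shows that the coefficient of $\xi^{-n}$ on the right is $\frac1{2\pi i n}\oint L(q)^{n/M}(q-p)^{-2}dq$, taken over a large circle.

Now let $N=2$ and $L=p+S+Pp^{-1}$. Up to the sign of $t$, both systems are
$$
S_t=P_x,\qquad P_t=PS_x .
$$
Evaluating (1) at the critical points $p=\pm\sqrt P$ gives
$$
r^\pm_\tau=\mu^\pm r^\pm_t,\qquad r^\pm=S\pm2\sqrt P,\qquad \mu^\pm=\Omega'(\pm\sqrt P).
$$

We use the following result [7, Theorem 1.5]. *If $\mathcal P_n$ is the Legendre polynomial, then $\mathcal P'_{2m+1}(y)$ and $\mathcal P'_{2m+2}(y)/y$ are irreducible over $\mathbb Q$ for all $m\ge1$.* Consecutive $\mathcal P_n'$ have no common root, being consecutive orthogonal polynomials. Hence distinct $\mathcal P_n'$, $n\ge1$, have no common nonzero root.

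**Theorem 1.** *Let a curve $\Sigma$ be consistent with two symmetries that are linearly independent modulo $\Theta$. Then $\Sigma$ is one of*
$$
P=0,\qquad 4P=(S-c)^2,\qquad S=c .
$$
*All these conditions are integrable.*

**Proof.** The conditions $P=0$ and $r^\pm=c$ are consistent with all flows. On any other curve both $r^+$ and $r^-$ vary. Consistency then means $\mu^+=\mu^-$, that is, the vanishing of the polynomial
$$
\Phi_\Omega(S,P)=\frac{\Omega'(\sqrt P)-\Omega'(-\sqrt P)}{2\sqrt P}.
$$
Put $\Phi_n=\Phi_{\Omega_n}$ and $\Delta=(\xi-S)^2-4P$. By (2),
$$
\sum_n\frac{\Phi_n}{n}\xi^{-n}=\frac1{q^2-P}=\frac1{2P}\Big(\frac{\xi-S}{\sqrt\Delta}-1\Big).
$$
Differentiating in $\xi$ gives $\sum\Phi_n\xi^{-n-1}=2\Delta^{-3/2}$. Therefore
$$
\Phi_n=2\delta^{\,n-2}\,\mathcal P'_{n-1}(S/\delta),\qquad\delta^2=S^2-4P .
$$
Up to a constant, $\Phi_n$ with $n\geq2$ is the product of $S$ (if $n$ is odd) and the irreducible polynomials $(1-y^2)S^2+4y^2P$. Here $y$ runs over the positive roots of $\mathcal P'_{n-1}$. So the greatest common divisor of two distinct $\Phi_n$ with $n\ge2$ is $1$ or $S$.

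Taking linear combinations, we may assume that the two symmetries have degrees $n>n'\ge2$ in $p$. The curve $\Sigma$ lies on an irreducible algebraic curve $f=0$, and $f$ divides both polynomials $\Phi_\Omega$. Give $S$ weight 1 and $P$ weight 2. The highest weight part of $f$ divides $\Phi_n$ and $\Phi_{n'}$, so it is a multiple of $S$. Thus $f$ is a multiple of $S-c$.

Conversely, on $S=c$ the function $L-c$ is odd in $p$. Hence $\mu^+=\mu^-$ for all the flows $((L-c)^n)_{\ge0}$ with $n$ odd. $\square$

One symmetry is not enough. Since $\Phi_2=2$ and $\Phi_4=12(S^2+P)$, the curve $S^2+P=c$ is consistent with $\Omega_4-6c\,\Omega_2$.

## 3. Symmetries of the $N$ field systems.

Let $Q\ne0$. The monomials $p^{-1},\dots,p^{M-1}$ form a basis of the algebra $A=\mathbb C[p,p^{-1}]/(L_p)$. We identify a tangent vector $X$ to the space of fields with the class of $X(L)$ in $A$. The flow (1) then reads $u_\tau=p\Omega_p\cdot u_x$.

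We replace $p$ by the coordinate
$$
\text{I:}\quad z=p+\frac{u_{M-1}}M,\quad L=z^M+O(z^{M-2});\qquad\quad
\text{II:}\quad z=u_0+\frac Qp,\quad L=z+O(z^{-1}).
$$
In both cases $L$ has a pole at $z=\infty$ and exactly one finite pole, $z=a$. Also $p\Theta_p=pz_p$ in $A$. Hence $\mu$ is multiplication by $\varphi=\Omega_z$.

Let $X$ act at fixed $z$, and put
$$
\rho_X=\frac{X(L)}{L_z},\qquad D_X=X-\rho_X\partial_z .
$$
Then $D_XL=0$, so $D_X$ is differentiation along $X$ at a fixed value of $L$. The rational function $\rho_X$ vanishes at $z=\infty$ and has poles only at critical points of $L$. The map $X\mapsto\rho_X$ is injective, because $\rho_XL_z$ represents $X$ in $A$. A prime on $\rho_X$ denotes $\partial_z$.

**Lemma 1.** *There is a one-form $\beta$, independent of $z$, such that*
$$
D_X\Omega=-\rho_{\mu X}+\beta(X).\tag{3}
$$
*Moreover $D_XL_z=\rho_X'L_z$. If $\mu X=\kappa X$ for a scalar $\kappa$, then*
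$$
D_X\varphi=\rho_X'\,(\varphi-\kappa).\tag{4}
$$

**Proof.** At the critical points, $D_X\Omega=X(\Omega)-\rho_X\varphi$ has the same principal parts as $-\rho_{\mu X}$.

In the coordinate $p$ we have $D_X=X-(X(L)/L_p)\partial_p$. The coefficient of $\partial_p$ is $O(p)$ at $0$ and $O(1)$ at $\infty$. So $D_X\Omega$ is regular at $p=0$. It is also regular at $p=\infty$, since $D_X\Omega_n=-D_X(L^{n/M})_{<0}$. Thus $D_X\Omega+\rho_{\mu X}$ has no poles, which proves (3).

The other two formulas follow by applying $\partial_z$ to $D_XL=0$ and to (3), using $\partial_zD_X=D_X\partial_z-\rho_X'\partial_z$. $\square$

Near a generic point of a submanifold $\Sigma\subset\{Q\ne0\}$, the distinct zeros $z_i$ of $L_z$ have constant multiplicities $m_i$, with $\sum m_i=N$. Let $r^i=L(z_i)$ and $\mu^i=\varphi(z_i)$, and let $e_i\in A$ be the idempotent belonging to $z_i$. Since $L=r^i+O((z-z_i)^{m_i+1})$ on $\Sigma$, we have
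$$
X=\sum_iX(r^i)\,e_i\qquad(X\in T\Sigma).\tag{5}
$$
If $z_k$ is simple, then
$$
\rho_{e_k}=\frac{\gamma_k}{z-z_k},\qquad \gamma_k=\frac1{L_{zz}(z_k)}\neq0 .
$$
The relation $D_XL_z=\rho_X'L_z$ shows that $X(z_i)=-\rho_X(z_i)$ whenever $\rho_X$ is regular at $z_i$.

Where all critical points are simple, the $r^i$ are coordinates. They are the Riemann invariants: $e_i=\partial_i=\partial/\partial r^i$ and $r^i_\tau=\mu^ir^i_t$. Formula (4) then gives Tsarev's equations
$$
\partial_k\mu^i=\frac{\gamma_k}{(z_i-z_k)^2}\,(\mu^k-\mu^i),\qquad i\ne k.\tag{6}
$$

The next lemma is the main tool.

**Lemma 2.** *Let $u(s)$ be a nonconstant curve in $\{Q\ne0\}$ with tangent vector $X$. If $\mu X=0$ along the curve, then $\Omega=0$.*

**Proof.** Work near a generic $s$. By (5), some critical value $r=r^i$ has $\dot r\ne0$. Put $e=m_i+1\ge2$, and take the local coordinate $\zeta$ at $z_i$ with $\zeta^e=L-r$. Then
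$$
D_X=\partial_s-\frac{\dot r}{e}\,\zeta^{1-e}\partial_\zeta .
$$
Write $\Omega=\sum b_n(s)\zeta^n$. By (3), $D_X\Omega$ does not depend on $\zeta$.

Suppose that $b_n\not\equiv0$ for some $n$ not divisible by $e$, and take the least such $n$. The coefficient of $\zeta^{n-e}$ in $D_X\Omega$ is then $-n\dot rb_n/e\not\equiv0$, a contradiction. So $\Omega$ is a power series in $L-r$ near $z_i$. For fixed $s$ the map $p\mapsto(L,\Omega)$ is therefore not generically injective. By Lüroth's theorem, $\mathbb C(L,\Omega)=\mathbb C(h)$ with $\deg h\ge2$.

Write $L=g\circ h$. Since $p=0$ is a simple pole of $L$, the point $h(0)$ is a simple pole of $g$, and $h$ is unramified at $0$. If $\deg g\ge2$, then $g$ has another pole, whose preimage must be $p=\infty$. Then $0$ is the only preimage of $h(0)$, which gives $\deg h=1$. Hence $\deg g=1$, and $\Omega$ is a rational function of $L$.

The polynomial $\Omega$ is finite at the pole $p=0$ of $L$. So it is finite at the pole $p=\infty$ too, and is constant in $p$. But every nonzero element of $\mathcal H$ has positive degree. $\square$

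In particular, distinct elements of $\mathcal H$ give distinct flows.

**Lemma 3.** *Let $\Lambda\subset\{Q\ne0\}$ be a submanifold of dimension at least 2. Let $\mu,\tilde\mu$ correspond to $\Omega,\tilde\Omega\in\mathcal H$, with $\tilde\Omega\ne0$. Suppose that $\mu X=\kappa\,\tilde\mu X$ for all $X\in T\Lambda$, where $\kappa$ is a function on $\Lambda$. Then $\Omega$ is a constant multiple of $\tilde\Omega$.*

**Proof.** Regard $\Omega$ and $\tilde\Omega$ locally as functions on $\Lambda$ depending on the parameter $\lambda=L$. By (3), the form $d\Omega-\kappa\,d\tilde\Omega$ does not depend on $\lambda$. Taking its exterior derivative, we see that
$$
X(\kappa)\rho_{\tilde\mu Y}-Y(\kappa)\rho_{\tilde\mu X}
$$
does not depend on $z$, for $X,Y\in T\Lambda$. It vanishes at infinity, so it is zero.

If $d\kappa\neq0$, choose a vector field $Y\ne0$ with $Y(\kappa)=0$. Then $\tilde\mu Y=0$, contrary to Lemma 2. So $\kappa$ is constant, and Lemma 2 applies to $\Omega-\kappa\tilde\Omega$. $\square$

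## 4. Boundary conditions without derivatives.

**Definition 2.** A submanifold $\Sigma\subset\{Q\ne0\}$ is of *Riemann type* if $T\Sigma$ is spanned by some of the $e_i$ belonging to simple critical points.

On such a submanifold some Riemann invariants vary freely. The remaining critical values of $L$ and their multiplicities are fixed. It is consistent with all of $\mathcal H$, since $T\Sigma$ is an ideal of $A$.

Let $\Sigma\subset\{Q\neq0\}$ be consistent with a set of symmetries. Call an index $i$ *active* if $r^i$ is not constant on $\Sigma$. For $X\in T\Sigma$, both $X$ and $\mu X$ have the form (5). Hence $\mu e_i=\mu^ie_i$ for every active $i$, that is,
$$
\varphi=\mu^i+O\big((z-z_i)^{m_i}\big).\tag{7}
$$
Put two active indices in the same *block* if $\mu^i=\mu^j$ on $\Sigma$ for every symmetry of the set. Near a generic point, some linear combination of the symmetries takes different values on different blocks. Therefore
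$$
T\Sigma=\bigoplus_BT_B,\qquad T_B=T\Sigma\cap\operatorname{span}\{e_i:i\in B\}\neq0.\tag{8}
$$
Each distribution $T_B$ is integrable, being the common kernel of the $dr^j$ with $j\notin B$. The *degree* of $B$ is $\sum_{i\in B}m_i$.

**Theorem 2.** *Let $\Sigma\subset\{Q\ne0\}$ have dimension greater than $N/2$. If $\Sigma$ is consistent with one nontrivial symmetry, then it is of Riemann type. In particular, it is consistent with all of $\mathcal H$.*

**Proof.** Form the blocks for the given symmetry, and let $\mu^B$ be the common value of $\mu^i$ on $B$. On a leaf of $T_B$ we have $\mu X=\mu^BX$. Lemma 3 with $\tilde\Omega=\Theta$ gives $\dim T_B=1$. So there are more than $N/2$ blocks, and one of them, $\{k\}$, has degree 1. The vector field $X=e_k$ is tangent to $\Sigma$.

Suppose that another block $B$ has degree at least 2. Near $z_i$, $i\in B$, the operator $D_X$ is regular and preserves the ideal generated by $L_z$. Apply it to (7) and use (4). We find that
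$$
\frac{\gamma_k(\mu^k-\mu^B)}{(z-z_k)^2}-X(\mu^B)
$$
vanishes to order at least $m_i$ at each $z_i$, $i\in B$. Since $\mu^k\ne\mu^B$, this function has either no finite zeros, or two simple ones placed symmetrically about $z_k$. Thus $B=\{i,j\}$, both points are simple, and $z_i+z_j=2z_k$ on $\Sigma$. Consequently
$$
2X(z_k)=X(z_i)+X(z_j)=-\frac{\gamma_k}{z_i-z_k}-\frac{\gamma_k}{z_j-z_k}=0 .
$$

Expand $L=\sum b_n(z-z_k)^n$. Because $X(z_k)=0$, the equation $D_XL=0$ becomes
$$
X(b_n)=(n+2)\gamma_k\,b_{n+2}.
$$
As $b_1=0$, all odd coefficients vanish, and $L(2z_k-z)=L(z)$. The only finite pole of $L$ must then be $a=z_k$. This is impossible, since $L$ is regular at $z_k$. So every block has degree 1, and (8) proves the theorem. $\square$

For $N\ge3$ the theorem applies to every hypersurface other than $Q=0$. Such a hypersurface has $N-1$ active simple critical points. The last critical point is then simple too, and the hypersurface is $r^i=c$.

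**Corollary.** *Let $L=p^2+Sp+P+Qp^{-1}$. A surface consistent with one nontrivial symmetry of either three field system is $Q=0$ or*
$$
S^2(P-c)^2-4(P-c)^3-4S^3Q+18S(P-c)Q-27Q^2=0 .
$$

The left side is the discriminant of $p(L-c)$. This solves the problem of finding the consistent conditions $S=F(P,Q)$, which was left open in [3].

## 5. Boundary conditions of arbitrary order.

**Theorem 3.** *Let $N\ge2$ and $k\ge0$. A boundary condition $f(t,u,u_t,\dots,\partial_t^ku)|_{x=0}=0$ for system I or II is integrable if and only if it is equivalent to one of the following:*

**a.** $Q=0$;

**b.** $r^i=c$*, that is, the discriminant of $p(L-c)$ vanishes;*

**c.** $r^i_t=0$*, or equivalently $r^i_x=0$;*

**d.** $S=c$*, in the case $N=2$ only.*

*Any other condition of order $k\ge1$ is consistent with at most $Nk$ linearly independent symmetries.*

**Proof.** Conditions **a**, **b** and **c** are consistent with all flows. For **c** this follows from $(r^i_t)_\tau=(\mu^ir^i_t)_t$. Condition **d** is integrable by Theorem 1.

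For the converse, take $f$ reduced and $k$ minimal. Let $W\subset\mathcal H$ be the space of consistent symmetries. We may assume that it contains a nontrivial one. If $k=0$ and the condition does not involve $t$, Theorems 1 and 2 give **a**, **b** or **d**.

In the remaining cases the hypersurface $f=0$ projects onto an open set of the space of fields. So we can use the coordinates $r^i$. Write $r^i_l=\partial_t^lr^i$ and $f_i=\partial f/\partial r^i_k$, and number the invariants so that $f_1\ne0$. Let $D$ be the total $t$-derivative.

The expressions $Df$ and $f_\tau$ are affine in the variables $r^i_{k+1}$. Their linear parts are $\sum f_ir^i_{k+1}$ and $\sum\mu^if_ir^i_{k+1}$. The higher consequences $D^2f=0,\dots$ only determine derivatives of higher order. Consistency therefore means
$$
f_\tau=\mu^1Df\quad\text{on } f=0.\tag{9}
$$
If $k=0$, then (9) gives $\mu^1f_t=0$. So $\mu^1$ vanishes on an open set, contrary to Lemma 2.

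Let $k\ge1$. By (9), $f_i(\mu^i-\mu^1)=0$ on $f=0$. For a nontrivial symmetry and $i\ne1$, Lemma 3 shows that $\mu^i-\mu^1$ cannot vanish on an open set. Hence $f_i=0$ on $f=0$ for $i\ne1$. We can then take $f=r^1_k-F$, where $F$ has order at most $k-1$. Equation (9) becomes
$$
D^k(\mu^1r^1_1)-\sum_{i}\sum_{l<k}\frac{\partial F}{\partial r^i_l}\,D^l(\mu^ir^i_1)=\mu^1Df\quad\text{on }f=0.\tag{10}
$$
If $r^1_1$ vanishes identically on $f=0$, then $k=1$ and $F=0$, which is case **c**. Assume that it does not.

By (6) and induction, every derivative of $\mu^i$ of order at most $k$, other than $\partial_i^k\mu^i$, is a linear combination of the functions $\partial_j^l\mu^j$ with $l<k$. The coefficients do not depend on $\Omega$. In (10), derivatives of $\mu$ of order $k$ occur only in $r^1_1D^k\mu^1$, and $\partial_1^k\mu^1$ has the coefficient $(r^1_1)^{k+1}$. Fix generic values of all coordinates on $f=0$ except $r^1,\dots,r^N$. On an open set we obtain
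$$
\partial_1^k\mu^1=\sum_j\sum_{l<k}c_{jl}(r)\,\partial_j^l\mu^j\qquad\text{for all }\Omega\in W,\tag{11}
$$
with $c_{jl}$ independent of $\Omega$.

Let $U$ be the set where $Q\ne0$ and all critical points are simple. The functions $\partial_j^l\mu^j$ are analytic on the universal cover of $U$. Arrange them in a matrix with rows indexed by $(j,l)$ and columns indexed by $\Omega\in W$. Relation (11) says that row $(1,k)$ lies in the span of the rows with $l<k$, over the field of meromorphic functions. Ranks are detected by minors, so this remains true on the whole universal cover.

The variety $p^2L_p=0$ is irreducible, since it can be solved for $Q$. Hence the deck transformations permute the critical points transitively. It follows that a relation of the form (11) holds for every $\partial_i^k\mu^i$.

Together with (6), these relations express all first derivatives of the vector $(\partial_j^l\mu^j)_{1\le j\le N,\ 0\le l<k}$ linearly through the vector itself. This vector is therefore determined by its value at one generic point. By Lemma 2 it determines $\Omega$. Thus $\dim W\le Nk$. $\square$

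## 6. Cyclic boundary conditions.

For a divisor $d$ of $N$, let $\Sigma_d\subset\{Q\ne0\}$ consist of the Lax functions satisfying
$$
L(\alpha p)=\alpha^{-1}L(p)\qquad\text{for all }\alpha\text{ with }\alpha^d=1 .
$$
Equivalently, $u_j=0$ unless $j\equiv-1\pmod d$. Thus $\dim\Sigma_d=N/d$. Fixed loci of finite groups are a familiar source of reductions of integrable hierarchies; see, for example, [15].

Let $p_i$ denote the critical points in the coordinate $p$. On $\Sigma_d$ they split into orbits $O=\{\alpha p_i:\alpha^d=1\}$. To an orbit of simple critical points we attach the vector
$$
E_O=\sum_{\alpha^d=1}\alpha^{-1}e_{\alpha p_i}.
$$

**Definition 3.** A submanifold $\Sigma\subset\Sigma_d$ is of *type $d$* if $T\Sigma$ is spanned by some of the vectors $E_O$.

Where all critical points are simple, this means that $\Sigma$ is cut out of $\Sigma_d$ by equations $r^i=c_i$. Type 1 is Riemann type.

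We use the following theorem [9, 10]. *If a power series over $\mathbb C$ satisfies a nonzero linear differential equation with polynomial coefficients, then the indices of its zero coefficients form a finite union of arithmetic progressions together with a set of density zero.* It applies in particular to algebraic series.

**Lemma 4.** *Fix a Lax function with $Q\ne0$. Let $d$ be the order of the group of all $\alpha$ with $L(\alpha p)=\alpha^{-1}L(p)$. Let $\mathcal N\subset\mathbb N$ have positive upper density, and put $\varphi_n=\partial_z\Omega_n$.*

**a.** *If $p_i\neq p_j$ and $\varphi_n(p_i)=\varphi_n(p_j)$ for all $n\in\mathcal N$, then $(p_j/p_i)^d=1$.*

**b.** *If $m_i\ge2$, then $\partial_p\varphi_n(p_i)\ne0$ for some $n\in\mathcal N$.*

**Proof.** In case **a** let $\ell(\varphi)=\varphi(p_i)-\varphi(p_j)$. In case **b** let $\ell(\varphi)=\partial_p\varphi(p_i)$. Suppose that $\ell(\varphi_n)=0$ for all $n\in\mathcal N$. Put
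$$
F(q)=\ell\Big(\frac1{z_p\,(q-p)}\Big).
$$
In case **a** the poles of $F$ are simple and lie at $p_i$ and $p_j$. In case **b** its only pole is a double one at $p_i$.

By (2), $F(q(\xi))=\sum\ell(\varphi_n)\xi^{-n}/n$. This series is algebraic. So there are $b$ and $m$ such that $\ell(\varphi_n)=0$ for all large $n\equiv b\pmod m$. We may assume that $MN$ divides $m$. Then
$$
\sum_{\omega^m=1}\omega^bF(q(\omega\xi))\in\mathbb C(\xi).\tag{12}
$$

Put $\lambda=\xi^M$. For $\eta^{m/M}=1$, let $R_\eta\subset\mathbb C((\xi^{-1}))$ be the set of solutions of $L(q)=\eta\lambda$. It consists of the $M$ series $q(\omega\xi)$ with $\omega^M=\eta$, and one series $s_\eta=Q/(\eta\lambda)+\cdots$ in $\lambda^{-1}$. Let $G$ be the Galois group over $\mathbb C(\lambda)$ of the field generated by $\xi$ and all the $R_\eta$.

The group $G$ is transitive on $R_\eta$. It contains the element $g:\xi\mapsto e^{2\pi i/M}\xi$, which fixes $s_\eta$ and permutes the other solutions cyclically. So the action is doubly transitive. Hence the space $V_\eta$ of formal combinations of elements of $R_\eta$ with coefficient sum zero is an irreducible $G$-module of dimension $M$.

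We claim that $V_\eta\cong V_1$ if and only if $\eta^d=1$. If $\eta^d=1$, multiplication by $\eta^{-1}$ is an equivariant bijection $R_1\to R_\eta$.

For the converse, note that the $g$-fixed vectors of $V_\eta$ form a line. It is spanned by $[s_\eta]$ minus the average of $R_\eta$, and this vector has the same stabilizer as $s_\eta$. An isomorphism therefore gives $\mathbb C(\lambda,s_\eta)=\mathbb C(\lambda,s_1)$, that is, $\mathbb C(s_\eta)=\mathbb C(s_1)$. So $s_\eta=\sigma(s_1)$ for a Möbius map $\sigma$ with $L\circ\sigma=\eta L$. This map fixes $0$ and permutes the poles of $L$, so $\sigma(p)=\alpha p$. The coefficient of $p^{-1}$ gives $\alpha=\eta^{-1}$, and the claim follows.

Let $y_\eta$ be the projection to $V_\eta$ of $\sum_{\omega^M=\eta}\omega^b[q(\omega\xi)]$. It is nonzero, because $[s_\eta]$ does not occur in this sum. Let $F_*$ be the equivariant linear map $[q]\mapsto F(q)$. By (12),
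$$
\sum_\eta F_*(y_\eta)\in\mathbb C(\xi).
$$
The module $V_1$ does not occur in $\mathbb C(\xi)$. Indeed, $G$ acts on $\mathbb C(\xi)$ through a cyclic group of order $M$, while $V_1$ is irreducible, nontrivial and of dimension $M$. Taking the $V_1$-isotypic part gives $\sum_{\eta^d=1}F_*(y_\eta)=0$.

For $\alpha^d=1$ we have $q(\alpha\xi)=\alpha q(\xi)$ and $\alpha^M=\alpha^{-1}$. So the last equation reads
$$
\tilde F_*(y_1)=0,\qquad \tilde F(q)=\sum_{\alpha^d=1}\alpha^bF(\alpha q).
$$
By irreducibility, $\tilde F_*$ vanishes on $V_1$. Thus $\tilde F$ takes the same value on all elements of $R_1$, and is a rational function of $L$. The order of any pole of $\tilde F$ at $p_i$ is then a multiple of $m_i+1$.

In case **b**, $\tilde F$ has a double pole at $p_i$ while $m_i+1\ge3$, a contradiction. In case **a**, it has a simple pole at $p_i$ unless $p_j$ lies in the orbit of $p_i$. $\square$

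**Theorem 4.** *Let $\Sigma\subset\{Q\ne0\}$ be a submanifold of any dimension, consistent with $\Omega_n$ for all $n$ in a set of positive upper density. Then $\Sigma$ is of type $d$ for some divisor $d$ of $N$.*

*Conversely, a submanifold of type $d$ is consistent with all $\Omega_n$ such that $n\equiv1\pmod d$ for system I, or $n\equiv-1\pmod d$ for system II.*

**Proof.** Near a generic point of $\Sigma$ the number $d$ of Lemma 4 is constant, so $\Sigma\subset\Sigma_d$. Form the blocks for the given symmetries. By (7) and Lemma 4, every active critical point is simple, and every block lies in one orbit.

A vector tangent to $\Sigma_d$ satisfies $X(L)(\alpha p)=\alpha^{-1}X(L)(p)$. If it is supported on one orbit $O$, it is a multiple of $E_O$. By (8), $\Sigma$ is of type $d$.

For the converse let $d\ge2$, the case $d=1$ being known from Section 4. On $\Sigma_d$ we have $\Omega_n(\alpha p)=\alpha^n\Omega_n(p)$. Also $z(\alpha p)=\alpha z(p)$ for system I, and $z(\alpha p)=\alpha^{-1}z(p)$ for system II. For the stated $n$, the function $\varphi_n$ is therefore constant on orbits. So each $E_O$ is an eigenvector of $\mu$. $\square$

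**Remark.** For even $N$, the manifold $\Sigma_2$ has dimension $N/2$ and is not of Riemann type. Hence the bound in Theorem 2 is sharp.

For $d\ge2$, $\Sigma_d$ is not a reduction of the equation itself, since the characteristic speeds $p\Theta_p$ differ at the points of an orbit. For $N=2$ it is the condition $S=0$ of [3]. For $N=3$, the only condition in Theorem 4 that is not of Riemann type is $S=P=0$, which does not appear in [3].

## 7. Conserved quantities.

For $\Omega=\sum c_n\Omega_n$, expand $g=\sum c_nL^{n/M}=\sum g_jp^j$. The constant term of $g_t=\{\Theta,g\}$ is the conservation law
$$
\partial_tg_0=\partial_xJ_\Omega,\qquad J_\Omega=g_{-1}\ \ \text{(I)},\qquad J_\Omega=-Qg_1\ \ \text{(II)}.
$$
We say that $\Sigma$ *conserves* $\Omega$ if $J_\Omega$ is constant on $\Sigma$. With this condition at both ends of a segment, $\int g_0\,dx$ does not depend on $t$.

**Theorem 5.** *The condition $Q=0$ and the conditions $\Sigma_d$, $d\ge2$, conserve infinitely many $\Omega_n$. For $N\ge3$, any hypersurface other than $Q=0$ conserves at most one nonzero $\Omega\in\mathcal H$, up to a factor.*

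**Proof.** If $M$ divides $n$, then $J_{\Omega_n}$ is divisible by $Q$. On $\Sigma_d$ the series $L^{n/M}$ contains only powers $p^j$ with $j\equiv n\pmod d$. So $J_{\Omega_n}$ vanishes there unless $n\equiv-1$ (system I) or $n\equiv1$ (system II) modulo $d$.

Put $\varepsilon(X)=\lim_{z\to\infty}z\rho_X$. This is the sum of the residues of $X(L)\,dz/L_z$ at the critical points, so the form $\varepsilon(XY)$ on $A$ is nondegenerate. At $z=\infty$ we have
$$
\Omega=g-J_\Omega z^{-1}+O(z^{-2})\ \ \text{(I)},\qquad\Omega=g_0-J_\Omega z^{-1}+O(z^{-2})\ \ \text{(II)}.
$$
Comparing the coefficients of $z^{-1}$ in (3) gives $X(J_\Omega)=\varepsilon(\mu X)$. Hence $\Sigma$ conserves $\Omega$ exactly when $\mu\in A$ is orthogonal to $T\Sigma$.

Let a hypersurface in $\{Q\neq0\}$ conserve $\Omega$ and $\tilde\Omega\ne0$. By Lemma 2, $\tilde\mu\ne0$ at its generic point. Then $\mu=\kappa\tilde\mu$ there, and Lemma 3 shows that $\Omega$ is a multiple of $\tilde\Omega$. $\square$

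## 8. Conclusion.

For every number of fields and every differential order, the integrable scalar boundary conditions of the dispersionless Toda systems are the four kinds listed in Theorem 3. In particular, the condition $S=c$ has no scalar analogue for $N\ge3$. Its counterparts are the cyclic systems of conditions, which pass both the symmetry test and the test of conserved quantities. For $N\ge3$, the only scalar condition on the fields that passes both tests is $Q=0$.

We have not classified systems of several conditions that contain derivatives or lie in $Q=0$. For $N\ge3$ and at least $N/2$ conditions, our classification needs the density assumption of Theorem 4. Compatibility of the cyclic conditions with the Hamiltonian structures of [3] is not considered here.
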